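\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Tangent hyperplanes of totally invariant divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J70, 32H50}
\keywords{endomorphism, totally invariant divisor, tangent hyperplane}

\begin{document}

\begin{abstract}
We give a short elementary proof that a totally invariant prime divisor of an endomorphism of $\PP^n$ is a hyperplane. The chain rule and the maximum principle on a curve show that every tangent hyperplane of the divisor lies in the branch locus. H\"oring's bound on the degree of the non-normal locus follows.
\end{abstract}

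\maketitle

\section{Introduction}

Let $f\colon \PP^n\to\PP^n$ be an endomorphism of complex projective space, by which we mean a finite morphism that is not an isomorphism. A subvariety $D\subset\PP^n$ is called totally invariant if $f^{-1}(D)$ and $D$ agree as sets. For instance, the coordinate subspaces are totally invariant under the map that squares every coordinate. Such subvarieties appear in complex dynamics \cite{FS94}, and the linearity conjecture predicted that all of them are linear. For smooth hypersurfaces this follows from \cite{PS89, CLN00, Bea01}. H\"oring \cite{Hor17} approached the singular case through the log canonicity of the pair $(\PP^n,D)$ and a Chern class inequality for logarithmic differentials. He obtained the estimate \eqref{estimate} below and, with it, the conjecture for divisors in $\PP^3$. Mabed \cite[Cor.1.4]{Mab21} then settled divisors with isolated singularities, and Broustet and H\"oring \cite[Cor.1.3, Cor.1.5]{BH26} settled normal divisors and divisors in $\PP^4$.

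The conjecture is now known in every codimension. The proof presented by Luo and Meng \cite{LM26} combines Grothendieck residues, the Euler--Jacobi theorem, duality for a Koszul complex and an intersection count for a high iterate of $f$. The proof of Matsuzawa and Yoshikawa \cite{MY26} rests on a Bott vanishing theorem for relative Du Bois complexes. The purpose of this note is to show that for divisors none of these tools is needed: one differentiation and the constancy of holomorphic functions on a compact Riemann surface are enough.

\begin{theorem}\label{main}
Every totally invariant prime divisor of an endomorphism $f\colon\PP^n\to\PP^n$ is a hyperplane.
\end{theorem}

The argument is as follows. Suppose that $f$ is given by forms of degree $m$, and let $G$ be the pull-back of the equation of a tangent hyperplane $T$ of $D$. The quotients $(\partial G/\partial X_j)^m/G^{m-1}$ are homogeneous of degree zero. They have no poles along the preimage of a line that crosses $T$ at the point of tangency, and from this we deduce that they are constant. Hence $T$ lies in the branch locus of $f$, which contains only finitely many hyperplanes. The idea of differentiating $G$ comes from \cite{LM26}; see the beginning of Section~\ref{sectionproof}.

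Theorem~\ref{main} contains \cite[Cor.1.2]{Hor17}, which is the case $n=3$. It also implies the main theorem of that paper for all $n$ and $d$, since it shows that no divisor satisfies its hypotheses:

\begin{corollary}[{\cite[Thm.1.1]{Hor17}}]\label{bound}
Suppose that a prime divisor $D\subset\PP^n$ of degree $d\ge2$ is totally invariant under an endomorphism of $\PP^n$. Then its non-normal locus $Z$ satisfies
\begin{equation}\label{estimate}
\deg(Z)>(d-1)^2-\frac{n(n-1)}{2},
\end{equation}
and $D$ is non-normal whenever $d\ge 1+\sqrt{n(n-1)/2}$.
\end{corollary}

\begin{center}
{\bf Notation and terminology.}
\end{center}

The ground field is $\C$. We use homogeneous coordinates $X_0,\dots,X_n$ and write $\partial_j$ for $\partial/\partial X_j$. The endomorphism $f$ is induced by a map
$$
F=(F_0,\dots,F_n)\colon\C^{n+1}\to\C^{n+1},
$$
where the $F_i$ are forms of degree $m\ge2$ whose only common zero is the origin. Like $f$, the map $F$ is surjective and has finite fibres. Its Jacobian determinant $J=\det(\partial_jF_i)$ is therefore not identically zero, and the branch locus $B:=f(\{J=0\})$ is a proper Zariski closed subset of $\PP^n$.

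Let $D$ be a totally invariant prime divisor, defined by an irreducible form $P$. The form $P\circ F$ has the same zeros as $P$ and has degree $m\deg P$, so it is a non-zero constant multiple of $P^m$. We rescale $F$ so that
\begin{equation}\label{invariance}
P\circ F=P^m.
\end{equation}

\section{The pull-back of a tangent hyperplane}

\begin{assumption}\label{assume}
Let $f$, $F$, $D$ and $P$ be as above. We fix a smooth point $y\in D$, a vector $v\in\C^{n+1}$ representing $y$, and an index $j\in\{0,\dots,n\}$.
\end{assumption}

\subsection{Definition of a rational function}
The tangent hyperplane $T$ of $D$ at $y$ is defined by the non-zero linear form $\ell=\sum_i\partial_iP(v)X_i$, and $\ell(v)=0$ by Euler's formula. Its preimage $f^{-1}(T)$ is the zero set of
$$
G:=\ell\circ F=\sum_i\partial_iP(v)\,F_i,
$$
a non-zero form of degree $m$. Both $(\partial_jG)^m$ and $G^{m-1}$ are forms of degree $m(m-1)$, so
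$$
\varphi_j:=\frac{(\partial_jG)^m}{G^{m-1}}
$$
is a regular function on $\PP^n\setminus f^{-1}(T)$. We will compare its values with the finite set
$$
\Lambda_j:=\bigl\{\,(m\,\partial_jP(x))^m \ \big|\ x\in\C^{n+1},\ F(x)=v\,\bigr\}\subset\C.
$$
Applying $\partial_j$ to \eqref{invariance} and subtracting $\partial_jG$ gives
\begin{equation}\label{chain}
mP^{m-1}\partial_jP-\partial_jG=\sum_i\bigl((\partial_iP)\circ F-\partial_iP(v)\bigr)\,\partial_jF_i.
\end{equation}

\subsection{Limits of $\varphi_j$ over $y$}
The proof needs just one local computation.

\begin{lemma}\label{limit}
In the situation of Assumption~\ref{assume}, let $L\subset\PP^n$ be a line through $y$ that is not contained in $T$. Let $\gamma$ be a non-constant holomorphic map from a disc around $0\in\C$ to $f^{-1}(L)$ with $f(\gamma(0))=y$. Then $\varphi_j(\gamma(t))$ is defined for small $t\neq0$ and tends to an element of $\Lambda_j$ as $t\to0$.
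\end{lemma}

\begin{proof}
Choose a vector $w$ representing a point of $L$ such that $\ell(w)=1$. Near $t=0$, lift $\gamma$ to a holomorphic map $x=x(t)$ with values in $\C^{n+1}\setminus\{0\}$. Then $F(x)=av+bw$ for holomorphic functions $a,b$ with $a(0)\ne0$ and $b(0)=0$. After dividing $x$ by a holomorphic $m$-th root of $a$, we have
$$
F(x)=v+sw
$$
for a holomorphic function $s=s(t)$ with $s(0)=0$. Since $f$ is finite and $\gamma$ is not constant, $s(t)\neq0$ for small $t\ne0$. Put $u=P(x)$. The definition of $G$, equation \eqref{invariance} and Taylor's formula give
$$
G(x)=s,\qquad u^m=P(v+sw)=s+O(s^2).
$$
Thus $\varphi_j(\gamma(t))$ is defined for small $t\ne0$, and as $t\to0$ we have $u\to0$ and $u^m/s\to1$.

Evaluated at $x$, the right-hand side of \eqref{chain} is $O(s)=O(u^m)$. Hence
$$
\partial_jG(x)=m\,u^{m-1}\partial_jP(x)+O(u^m),
$$
and therefore
$$
\varphi_j(\gamma(t))=\left(\frac{\partial_jG(x)}{u^{m-1}}\right)^{m}\left(\frac{u^m}{s}\right)^{m-1}
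\longrightarrow\ \bigl(m\,\partial_jP(x(0))\bigr)^m.
$$
This limit belongs to $\Lambda_j$ because $F(x(0))=v$.
\end{proof}

\section{Proof of the main theorem}\label{sectionproof}

A partial derivative of $G$ is the codimension one case of the Jacobian minor $\Theta$ in the proof of \cite[Lemma 3.1]{LM26}. There it is shown to generate the socles of the local rings of the fibre over a general point $y$, and it is then inserted into the Euler--Jacobi formula. The order of vanishing of $\partial_jG$ found above is a concrete form of that observation. Our proof departs from \cite{LM26} by forming the degree zero quotient $\varphi_j$, to which the maximum principle applies directly:

\begin{lemma}\label{constant}
In the situation of Assumption~\ref{assume}, the function $\varphi_j$ is constant.
\end{lemma}

\begin{proof}
Since $\PP^n\setminus f^{-1}(T)$ is connected and $\Lambda_j$ is finite, it suffices to show that $\varphi_j(z)\in\Lambda_j$ for every $z\notin f^{-1}(T)$. Let $L$ be the line joining $y$ and $f(z)$, so that $L\cap T=\{y\}$. The set $f^{-1}(L)$ is defined by $n-1$ equations and is finite over $L$, so each of its irreducible components is a curve that maps onto $L$. Let $\nu\colon C\to\PP^n$ be the normalisation of a component containing $z$.

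The function $\varphi_j\circ\nu$ is holomorphic outside the set $(f\circ\nu)^{-1}(y)$, which is finite and non-empty. By Lemma~\ref{limit} it has a limit in $\Lambda_j$ at each point of this set. It therefore extends holomorphically to the compact connected Riemann surface $C$. So it is constant, and its value $\varphi_j(z)$ lies in $\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y$ be any smooth point of the totally invariant prime divisor $D$, and define $v$, $T$ and $G$ as above. By Lemma~\ref{constant} there are constants $c_0,\dots,c_n$ such that
$$
(\partial_jG)^m=c_j\,G^{m-1}\qquad(j=0,\dots,n).
$$
Since $m\ge2$, all the forms $\partial_jG=\sum_i\partial_iP(v)\,\partial_jF_i$ vanish on $\{G=0\}=f^{-1}(T)$. At every point of this set we thus have a non-trivial linear relation among the rows of the Jacobian matrix of $F$, so $J$ vanishes on $f^{-1}(T)$. As $f$ is surjective, it follows that $T\subset B$.

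The proper closed subset $B\subset\PP^n$ contains only finitely many hyperplanes. Every smooth point of $D$ lies on one of them, namely its own tangent hyperplane. Since $D$ is irreducible and its smooth points are dense, $D$ is one of these hyperplanes.
\end{proof}

\end{document}
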